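\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scp}{\operatorname{sc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal and nearly optimal strips of analyticity\\ for the time-renormalized $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anto\~nana, Chartier, Makazaga and Murua introduced a fictitious time in which every solution of the gravitational $N$-body problem is holomorphic on a strip of half-width $0.0444$. Majorant series have since raised this constant to $0.1206$. We prove that, for any number of bodies and any masses, the best constant lies between $0.59$ and $\pi(\sqrt{3/2}-1)=0.7060\ldots$ When the velocity terms of their time-renormalization function are given a weight $\kappa\ge10$, we determine the best constant exactly: it is $\pi(\sqrt{\kappa+1/2}-\sqrt\kappa)$, again for any number of bodies and any masses. For two bodies this formula holds for all $\kappa\ge1$, which includes the original function. The extremal motion is the free fall of two bodies.
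\end{abstract}

\section{Introduction}

We consider $N\ge2$ point masses $m_1,\dots,m_N\ge0$, not all zero, with positions $q_i\in\R^3$ and velocities $v_i\in\R^3$. Their motion under mutual gravitation is governed by
\begin{equation}\label{eq:Nbody}
\frac{dq_i}{dt}=v_i,\qquad
\frac{dv_i}{dt}=g_i(q)=\sum_{j\ne i}\frac{Gm_j}{\|q_i-q_j\|^3}(q_j-q_i).
\end{equation}
Initial data are always real, with pairwise distinct positions, and $(t_a,t_b)$ denotes the maximal interval of existence.

During a close encounter, the complex singularities of a solution come near the real time axis. The classical remedy is to change the independent variable. Sundman~\cite{sundman} did so to expand the solutions of the three-body problem with non-zero angular momentum in globally convergent series. Babadzanjanz~\cite{bab} and Wang~\cite{wang} obtained results of this kind for arbitrary $N$. A positive function $s(q,v)$ defines a fictitious time $\tau$ and the renormalized equations
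\begin{equation}\label{eq:ren}
\tau=\theta(t)=\int_0^t\frac{dt'}{s(q(t'),v(t'))},\qquad
\frac{d\hat q}{d\tau}=s(\hat q,\hat v)\,\hat v,\qquad
\frac{d\hat v}{d\tau}=s(\hat q,\hat v)\,g(\hat q).
\end{equation}

Anto\~nana, Chartier, Makazaga and Murua~\cite{ACMM} call $s$ a \emph{uniform global time-renormalization} if all solutions of \eqref{eq:ren} extend holomorphically to a common strip $|\im\tau|\le\beta$. They showed that the case $\kappa=1$ of
\begin{equation}\label{eq:s}
s_\kappa=F^{-1/2},\qquad
F=\kappa\sum_{i<j}\frac{\|v_i-v_j\|^2}{\|q_i-q_j\|^2}+\sum_{i<j}\frac{K_i+K_j}{\|q_i-q_j\|},\qquad
K_i=\sum_{l\ne i}\frac{Gm_l}{\|q_i-q_l\|^2},
\end{equation}
has this property with $\beta=0.0444443$ \cite[Theorem 3]{ACMM}. Anto\~nana, Chartier and Murua~\cite{ACM} roughly doubled the constant by means of majorant series. The value $0.1206$, based on sharper majorants, is announced in a version of the same work, and is the largest that we know. The constant matters because it is the guaranteed radius of convergence of a Taylor step in $\tau$, and it controls the decay of Fourier and Chebyshev coefficients. This leads to the following quantity.

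\begin{definition}
For $\kappa>0$ and $m=(m_1,\dots,m_N)$, let $\beta(\kappa,m)$ be the supremum of the numbers $\beta$ such that every solution of \eqref{eq:ren} with $s=s_\kappa$ extends holomorphically to $\{|\im\tau|<\beta\}$.
\end{definition}

We determine $\beta(\kappa,m)$ within a factor $1.2$ for all $\kappa\ge1$, and exactly for $\kappa\ge10$. For $N\ge3$ and $1\le\kappa<10$ we do not obtain the exact value.

Instead of majorants, we use differential inequalities for a scale-invariant quantity that measures how close $F$ is to vanishing. Several ingredients have precedents. Auxiliary variables that make \eqref{eq:Nbody} polynomial are standard in power series methods~\cite{broucke}. Quaternions are a common tool in regularization~\cite{waldvogel}, and the removal of the scale is in the spirit of McGehee~\cite{mcgehee}. The quantity $k$ of Subsection~\ref{ss:ineq} is a reparametrization of the Grauert tube function of the round sphere~\cite{GS}.

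The article is organized as follows. Section~\ref{s:main} states the results. Section~\ref{s:proofs} proves the lower bounds. Section~\ref{s:ex} derives the upper bounds from two explicit motions, and Section~\ref{s:concl} describes what remains open.

\section{Main results}\label{s:main}

All the results are expressed in terms of
\begin{equation}\label{eq:bstar}
\beta_*(\kappa)=\pi\Big(\sqrt{\kappa+\tfrac12}-\sqrt\kappa\Big),\qquad \beta_*(1)=0.70605\ldots
\end{equation}

\subsection{A strip of nearly optimal width}

\begin{theorem}\label{th:main}
For all $N\ge2$, all masses and all $\kappa\ge1$,
\[
\beta(\kappa,m)\ge0.837\,\beta_*(\kappa).
\]
In particular, for the time-renormalization function of \cite{ACMM}, every solution of \eqref{eq:ren} is holomorphic on the strip
\[
\{\tau\in\C:\ |\im\tau|\le0.59\}.
\]
\end{theorem}

The next statement shows that little room is left, even if the masses are fixed in advance.

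\begin{proposition}\label{pr:upper}
For all $N\ge2$, all masses and all $\kappa>0$, one has $\beta(\kappa,m)\le\beta_*(\kappa)$.
\end{proposition}

\begin{remark}
As in \cite{sundman,ACMM}, a strip of half-width $\beta$ gives a globally convergent expansion of the solution in powers of $\tanh(\pi\tau/4\beta)$. For large real $\tau$, this variable is at distance about $2\exp(-\pi|\tau|/2\beta)$ from the unit circle. For $\kappa=1$, Theorem~\ref{th:main} lowers the rate $\pi/2\beta$ from about $13$ to less than $2.67$. By Proposition~\ref{pr:upper}, no uniform strip gives a rate below $2.22$.
\end{remark}

\subsection{The optimal strip}

\begin{theorem}\label{th:sharp}
Assume that
\begin{enumerate}
\item[(a)] $\kappa\ge10$ and $N\ge2$ is arbitrary, or
\item[(b)] $\kappa\ge1$ and $N=2$.
\end{enumerate}
Then $\beta(\kappa,m)=\beta_*(\kappa)$ for all masses.
\end{theorem}

\begin{remark}
Weights in the range (a) occur in the derivation of \eqref{eq:s}. The bound on the radius of convergence that motivates $s_1$ in \cite[Subsection 2.2]{ACMM} has a factor $\lambda(1+\lambda)(1-2\lambda-\lambda^2)^{-3/2}$ in front of the gravitational sum, and this factor is then replaced by $1$. Keeping it, at the value $\lambda=0.0694156$ used there, gives a multiple of $s_\kappa$ with $\kappa\approx10.7$.
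\end{remark}

Some lower bound on $\kappa$ is necessary in (a).

\begin{proposition}\label{pr:two}
For four equal masses, $\beta(\kappa,m)\le\frac\pi3(\sqrt2-1)\sqrt{2\kappa+1}$. This is smaller than $\beta_*(\kappa)$ if $\kappa\le0.9$.
\end{proposition}

\section{Proofs of main results}\label{s:proofs}

\subsection{Quaternionic variables}

We identify $\R^3$ with the pure quaternions and work in $\HH\oplus\ii\HH$, where the complex unit $\ii$ commutes with $\HH$. The symbols $\re$, $\im$ and ${}^*$ (conjugation) always refer to $\ii$. We write $Z=\scp Z+\vec Z$ for the splitting into scalar and vector parts. On any complexified Euclidean space, $\ip\cdot\cdot$ is the complex \emph{bilinear} product and $|\cdot|$ is the Hermitian norm. We use the identities
\[
\ip{ZW}{ZW}=\ip ZZ\ip WW,\qquad \ip Z{ZW}=\ip Z{WZ}=\ip ZZ\scp W.
\]

The letters $e,f$ denote unordered pairs of bodies. For $e=\{i,j\}$ put
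\[
r_{ij}=q_i-q_j,\qquad \rho_e=\ip{r_{ij}}{r_{ij}}^{1/2},\qquad
P_e=\dot r_{ij}\,r_{ij}^{-1},\qquad a_e=\scp P_e=\dot\rho_e/\rho_e.
\]
A dot means $d/dt$, and square roots are continued analytically from real times. Define
\[
b_{ee}=B_{ee}=\frac{G(m_i+m_j)}{\rho_e^3},
\]
and, for $f=\{i,l\}$ with $l\ne j$,
\[
b_{ef}=\frac{Gm_l}{\rho_e\rho_f^2},\qquad B_{ef}=\frac{Gm_l}{\rho_f^3}\,r_{il}\,r_{ij}^{-1}.
\]
For disjoint $e,f$ put $b_{ef}=B_{ef}=0$. Terms that vanish identically are omitted from now on. We have
\[
\ip{B_{ef}}{B_{ef}}=b_{ef}^2,\qquad F=\kappa\sum_e\ip{P_e}{P_e}+\sum_{e,f}b_{ef},
\]
and \eqref{eq:Nbody} gives
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot P_e&=-P_e^2-\sum_fB_{ef},\qquad \dot b_{ef}=-(a_e+2a_f)\,b_{ef},\\
\dot B_{ef}&=-(a_e+2a_f)\,B_{ef}+\vec P_fB_{ef}-B_{ef}\vec P_e .
\end{aligned}
\end{equation}

\begin{lemma}\label{le:cont}
(i) Suppose that a solution is continued along a half-open path of finite length in the complex $t$-plane, and that all $P_e$ stay bounded. Then it continues to the endpoint, with all $\rho_e\neq0$.

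(ii) The function $\theta$ maps $(t_a,t_b)$ onto $\R$.
\end{lemma}

\begin{proof}
(i) The equations $\dot r_{ij}=P_er_{ij}$ and $\dot\rho_e=a_e\rho_e$ show that $r_{ij}$ and $\rho_e^{\pm1}$ are bounded and have limits. Hence the accelerations are bounded, and $(q,v)$ tends to a point where the vector field is holomorphic.

(ii) At real times $\kappa|P_e|^2\le F$ and $|B_{ef}|=b_{ef}\le F$. By \eqref{eq:sys}, $d\log F/d\tau=F^{-3/2}\dot F$ is bounded. On a bounded $\tau$-interval, $F^{\pm1}$, $t$ and the $P_e$ are therefore bounded, and (i) applies.
\end{proof}

We will also need the elementary integral
\begin{equation}\label{eq:int}
\int_0^1\frac{\sqrt{1-k^2}\,dk}{A(1-k^2)+Ck^2}=\frac{\pi}{2(A+\sqrt{AC})}\qquad(A,C>0),
\end{equation}
which gives in particular
\begin{equation}\label{eq:intstar}
\beta_*(\kappa)=\sqrt\kappa\int_0^1\frac{\sqrt{1-k^2}}{\kappa+k^2/2}\,dk.
\end{equation}

\subsection{A differential inequality in imaginary fictitious time}\label{ss:ineq}

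We compare \eqref{eq:sys} with a family of quadratic vector fields on the Euclidean space with coordinates
\[
x=(P_e,\gamma_{ef}),\qquad P_e\in\HH,\quad \gamma_{ee}\in\R,\quad\gamma_{ef}\in\R^2\ \ (e\ne f).
\]
For each $e\ne f$, choose orthonormal $u,w\in\HH$ (depending on $e,f$). Write $\gamma_{ef}=(\gamma_1,\gamma_2)$ and put
\[
T_{ef}=(\gamma_1^2-\gamma_2^2)\,u+2\gamma_1\gamma_2\,w,\qquad
\ell_{ef}=\ip u{\vec P_fw-w\vec P_e},\qquad
\gamma_{ef}^\perp=(\gamma_2,-\gamma_1).
\]
Put also $T_{ee}=\gamma_{ee}^2$ and $\ell_{ee}=0$. A \emph{model field} is a field $Q$ with components
\begin{equation}\label{eq:Q}
Q_e=-P_e^2-\kappa\sum_fT_{ef},\qquad
Q_{ef}=-\big(\tfrac12a_e+a_f\big)\gamma_{ef}+\tfrac12\ell_{ef}\gamma_{ef}^\perp,
\end{equation}
where $a_e=\scp P_e$. It is homogeneous of degree two with real coefficients, and we extend it to complex $x$.

\begin{proposition}\label{pr:comp}
Let $A,C>0$. Suppose that every model field $Q$ and all real orthonormal vectors $\phi,\psi$ satisfy
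\begin{equation}\label{eq:AC}
\ip\psi{Q(\phi)}\le A,\qquad |\ip{\phi+\ii\psi}{Q(\phi+\ii\psi)}|\le C.
\end{equation}
Then $\displaystyle\beta(\kappa,m)\ge\frac{\pi\sqrt\kappa}{2(A+\sqrt{AC})}$.
\end{proposition}

\begin{proof}
Along a complex solution, put $\Omega_{ef}=B_{ef}/b_{ef}$ and
\[
H=F/\kappa,\qquad E=\sum_e|P_e|^2+\frac1\kappa\sum_{e,f}|b_{ef}|\,|\re\Omega_{ef}|.
\]
Since $\ip{\Omega_{ef}}{\Omega_{ef}}=1$, we have $|\re\Omega_{ef}|\ge1$, so $E$ is smooth. We claim that at each given time there are a model field $Q$ and a complex vector $x$ such that, at that time,
\begin{equation}\label{eq:frozen}
H=\ip xx,\quad E=|x|^2,\quad dH=2\ip x{Q(x)}\,dt,\quad dE=2\re\big(\ip{x^*}{Q(x)}\,dt\big).
\end{equation}

Take the actual values of the $P_e$, and $\gamma_{ee}=\sqrt{b_{ee}/\kappa}$. For $e\ne f$, dropping indices, write $\Omega=u\cosh\zeta+\ii w\sinh\zeta$ with $u,w\in\HH$ orthonormal and $\zeta\ge0$. Use these $u,w$ in $Q$, and set
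\[
\gamma=\sqrt{b/\kappa}\,\big(\cosh\tfrac\zeta2,\ \ii\sinh\tfrac\zeta2\big).
\]
Then
\[
\kappa\ip\gamma\gamma=b,\qquad \kappa T=B,\qquad\kappa|\gamma|^2=|b|\cosh\zeta,\qquad
\kappa\ip{\gamma^*}{\gamma^\perp}=\ii|b|\sinh\zeta .
\]
Moreover $\dot\Omega=\vec P_f\Omega-\Omega\vec P_e$, so that
\[
d|\re\Omega|=\re\big(\ip u{\dot\Omega}\,dt\big)=\re(\ii\,\ell\sinh\zeta\,dt).
\]
These identities and \eqref{eq:sys} give \eqref{eq:frozen} term by term.

Now fix $\tau_0\in\R$ and follow the solution along $\tau=\tau_0+\ii\sigma$, $\sigma\ge0$, as long as it continues with $H\ne0$ and all $\rho_e\ne0$. Here $dt=\ii(\kappa H)^{-1/2}d\sigma$. Define $k=k(\sigma)\in[0,1)$ by
\[
\frac E{|H|}=\frac{1+k^2}{1-k^2}.
\]
Then $k(0)=0$. At a given $\sigma$, the vector $z=x/\sqrt H$ satisfies $\ip zz=1$ and $|z|^2=E/|H|$. Hence $z=(\phi+\ii k\psi)/\sqrt{1-k^2}$ with $\phi,\psi$ real and orthonormal. By \eqref{eq:frozen},
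\[
\frac d{d\sigma}\frac E{|H|}=\frac2{\sqrt\kappa}\re\ip{\ii(z^*-|z|^2z)}{Q(z)},\qquad
\ii(z^*-|z|^2z)=\frac{2k\,(\psi-\ii k\phi)}{(1-k^2)^{3/2}}.
\]
Where $k>0$, this reads
\[
\sqrt{\kappa(1-k^2)}\,\frac{dk}{d\sigma}=\Phi(k),\qquad
\Phi(c):=\re\ip{\psi-\ii c\phi}{Q(\phi+\ii c\psi)}.
\]
The function $\Phi$ is the real part of a cubic polynomial in $\ii c$ with real coefficients, so it is affine in $c^2$. By \eqref{eq:AC}, $\Phi(0)\le A$ and $\Phi(1)\le C$. Thus $\Phi(k)\le A(1-k^2)+Ck^2$, and
\[
\sqrt\kappa\int_0^{k(\sigma)}\frac{\sqrt{1-c^2}\,dc}{A(1-c^2)+Cc^2}\le\sigma .
\]

Let $\sigma_0$ be smaller than the asserted bound. By \eqref{eq:int}, $k$ stays away from $1$ for $\sigma\le\sigma_0$, so $z$ is bounded. Then $d\log H/d\sigma=2\ii\kappa^{-1/2}\ip z{Q(z)}$ is bounded, and so are $H^{\pm1}$, the $P_e$ and the length of the path in the $t$-plane. By Lemma~\ref{le:cont}, the solution continues up to $\sigma_0$. The continuations along neighbouring vertical segments agree by uniqueness, and the lower half of the strip is obtained by conjugation.
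\end{proof}

\subsection{Estimates for the model fields}

\begin{lemma}\label{le:A}
For $\kappa\ge1$, the first inequality in \eqref{eq:AC} holds with $A=1.036\,\kappa$.
\end{lemma}

\begin{proof}
First let $\kappa=1$, and write $\phi=(P_e,\gamma_{ef})$. Put $S=\sum|P_e|^2$, so that $\sum|T_{ef}|=\sum|\gamma_{ef}|^2=1-S$. Let
\[
\alpha_\pm=\max\big(0,\max_e(\pm a_e)\big),\qquad \mu=\tfrac34(\alpha_+-\alpha_-),
\]
and let $\omega_1\ge\omega_2$ be the two largest of the numbers $|\vec P_e|$, with $\omega_2=0$ if $N=2$. Then $\alpha_+^2+\alpha_-^2+\omega_1^2+\omega_2^2\le S$.

By orthogonality, $\ip\psi{Q(\phi)}\le|Q(\phi)+\mu\phi|$. We have
\[
|\tfrac12a_e+a_f-\mu|\le\tfrac34(\alpha_++\alpha_-),\qquad|\ell_{ef}|\le\omega_1+\omega_2 .
\]
With $h_e=|P_e|\,|P_e-\mu|$ and $M=\frac9{16}(\alpha_++\alpha_-)^2+\frac14(\omega_1+\omega_2)^2$, it follows that
\begin{equation}\label{eq:Qmu}
|Q(\phi)+\mu\phi|^2\le\sum_eh_e^2+\big(2\max_eh_e+M\big)(1-S)+(1-S)^2 .
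\end{equation}
Since $|a_e-\mu|\le\max(\alpha_+,\alpha_-)$, we have $|P_e-\mu|^2\le S$, and so $\sum h_e^2\le S^2$. Next,
\[
2h_e+M\le\Big[a_e^2+(a_e-\mu)^2+\tfrac9{16}(\alpha_++\alpha_-)^2\Big]
+\Big[2\omega_1^2+\tfrac14(\omega_1+\omega_2)^2\Big].
\]
The first bracket is convex in $a_e\in[-\alpha_-,\alpha_+]$. Its value at $a_e=\pm\alpha_\pm$ is
\[
\tfrac18\big(13\alpha_\pm^2+12\alpha_+\alpha_-+9\alpha_\mp^2\big)\le\tfrac94(\alpha_+^2+\alpha_-^2).
\]
The second bracket is at most $\frac{16}7(\omega_1^2+\omega_2^2)$, because $(\omega_1+\omega_2)^2\le\frac87\omega_1^2+8\omega_2^2$. Hence $2h_e+M\le\frac{16}7S$, and the right-hand side of \eqref{eq:Qmu} is at most
\[
1+\tfrac27S(1-S)\le\tfrac{15}{14}<1.036^2 .
\]
For $\kappa>1$, the vector $Q(\phi)$ changes by a vector of norm at most $\kappa-1$.
\end{proof}

\begin{lemma}\label{le:C}
For $\kappa\ge1$, the second inequality in \eqref{eq:AC} holds with $C=1.687\,(\kappa+\frac12)$.
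\end{lemma}

\begin{proof}
Write $x=\phi+\ii\psi=(P_e,\gamma_{ef})$, so that $\ip xx=0$ and $|x|^2=2$. Put $c_{ef}=\ip{\gamma_{ef}}{\gamma_{ef}}$. Dropping indices, we have $|c|\le|\gamma|^2$ and $|T|^2+|c|^2=2|\gamma|^4$. Thus $|T|+|c|\le2|\gamma|^2$, and
\begin{equation}\label{eq:Tc}
\alpha|T|+\alpha'|c|\le\big(\alpha+\max(\alpha,\alpha')\big)|\gamma|^2\qquad(\alpha,\alpha'\ge0).
\end{equation}

First let $\kappa=1$. Since $\ip xx=0$, we have for every $\mu\in\C$
\begin{align*}
-\ip x{Q(x)}={}&\sum_e(a_e-\mu)\ip{P_e}{P_e}+\sum_e\big(\tfrac52a_e-\mu\big)c_{ee}\\
&+\sum_{e\ne f}\Big[\ip{P_e}{T_{ef}}+\big(\tfrac12a_e+a_f-\mu\big)c_{ef}\Big].
\end{align*}
Let $p\ge p'$ be the two largest of the numbers $|P_e|$, with $p'=0$ if $N=2$, and let $p=|P_o|$. We may assume $p>0$. Choose $\mu=(1-p'/p)\,a_o$. Then
\[
|\mu|\le p-p',\qquad|a_o-\mu|\le p',\qquad|\tfrac12a_o-\mu|\le|p'-\tfrac12p|,\qquad|a_e-\mu|\le p\ \text{ for all }e.
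\]
Using \eqref{eq:Tc}, the term with index $(e,f)$ has modulus at most $|\gamma_{ef}|^2$ times
\[
\begin{cases}
\frac32p+p' & \text{if } e=f=o,\\[2pt]
p+\frac32p' & \text{if } e\ne o,\\[2pt]
\max(2p,\ \frac12p+2p') & \text{if } e=o\ne f.
\end{cases}
\]
These three numbers, and $p$ itself, are at most $M=\frac32p+\max(p',\frac12p)$. Treating the two largest $P_e$ separately, we get
\[
|\ip x{Q(x)}|\le p'p^2+pp'^2+M(2-p^2-p'^2).
\]
If $p'\le p/2$, the right-hand side is
\[
4p-2p^3+pp'(p-p')\le4p-\tfrac74p^3<2.33 .
\]
If $p'\ge p/2$, it is
\[
3p-\tfrac32p^3+2p'-p'^3-\tfrac12pp'^2\le\big(3p-\tfrac32p^3\big)+\big(2p'-\tfrac32p'^3\big)\le\tfrac{2\sqrt6}3+\tfrac89<2.53 .
\]

For $\kappa>1$, the additional term $(\kappa-1)\sum\ip{P_e}{T_{ef}}$ has modulus at most $(\kappa-1)\sqrt2\,p\,(2-p^2)\le1.54(\kappa-1)$. Finally, $2.53+1.54(\kappa-1)\le1.687(\kappa+\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
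Put $c=\sqrt{1+1/(2\kappa)}\le\sqrt{3/2}$, so that $\beta_*(\kappa)=\pi/(2\sqrt\kappa\,(1+c))$. The constants of Lemmas~\ref{le:A} and~\ref{le:C} satisfy $\sqrt{AC}\le1.323\,\kappa c$. Proposition~\ref{pr:comp} gives
\[
\frac{\beta(\kappa,m)}{\beta_*(\kappa)}\ge\frac{1+c}{1.036+1.323\,c}.
\]
The right-hand side decreases with $c$ and exceeds $0.837$ at $c=\sqrt{3/2}$. For the last assertion, note that $0.837\,\beta_*(1)>0.59$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(b)]
Here $x=(P,\gamma)$ and $Q=(-P^2-\kappa\gamma^2,-\frac32a\gamma)$. For a real unit vector $x$ we have $Q(x)+ax=-(P\vec P+\kappa\gamma^2,\frac12a\gamma)$, and $\scp(P\vec P)\le0$. Therefore
\[
|Q(x)+ax|^2\le|P|^4+\kappa^2\gamma^4+\tfrac14|P|^2\gamma^2\le\kappa^2 .
\]
For $x=\phi+\ii\psi$, the relation $\ip xx=0$ gives $\ip x{Q(x)}=-(\kappa+\frac12)a\gamma^2$, and Bessel's inequality gives $|a|,|\gamma|\le1$. So \eqref{eq:AC} holds with $A=\kappa$ and $C=\kappa+\frac12$. Proposition~\ref{pr:comp} yields $\beta(\kappa,m)\ge\beta_*(\kappa)$. The reverse inequality is Proposition~\ref{pr:upper}, proved in Section~\ref{s:ex}.
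\end{proof}

\subsection{The optimal strip for any number of bodies}

So far we have not used that the vectors $r_{ij}$ form triangles. This fact enters now through a bound on the tidal terms.

\begin{lemma}\label{le:tidal}
At real times, for every pair $e$,
\[
\Big|\sum_{f\ne e}B_{ef}\Big|\le\min\Big(\sum_{f\ne e}b_{ef},\ \sum_{f\ne e}b_{ff}\Big).
\]
\end{lemma}

\begin{proof}
The first bound follows from $|B_{ef}|=b_{ef}$. For non-zero $u,w\in\R^3$, write
\[
\frac u{|u|^3}-\frac w{|w|^3}=\frac1{|u|}\Big(\frac u{|u|^2}-\frac w{|w|^2}\Big)+\frac w{|w|^2}\Big(\frac1{|u|}-\frac1{|w|}\Big).
\]
The first parenthesis has norm $|u-w|/(|u||w|)$, and the second has at most this modulus. The left-hand side thus has norm at most
\[
|u-w|\big(|u|^{-2}|w|^{-1}+|u|^{-1}|w|^{-2}\big)\le|u-w|\big(|u|^{-3}+|w|^{-3}\big).
\]
For $e=\{i,j\}$, take $u=r_{il}$ and $w=r_{jl}$, multiply by $Gm_l/\rho_e$, and sum over $l\ne i,j$.
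\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(a)]
By Proposition~\ref{pr:upper}, only the lower bound is needed. We now follow vertical lines in \emph{physical} time. Put $\delta=1/\kappa\le0.1$, fix $t_0\in(t_a,t_b)$, and write
\[
t=t_0+\ii\sqrt\delta\,y,\qquad P_e=\sqrt\delta\,(X_e-\ii Y_e),\quad X_e,Y_e\in\HH,\qquad S_e=\sum_fB_{ef}.
\]
With $'=d/dy$, system \eqref{eq:sys} becomes
\begin{equation}\label{eq:XY}
\begin{aligned}
Y_e'&=\delta(X_e^2-Y_e^2)+\re S_e,\\
X_e'&=-\delta(X_eY_e+Y_eX_e)+\im S_e,\\
b_{ef}'&=-\delta\big(\scp(Y_e+2Y_f)+\ii\scp(X_e+2X_f)\big)b_{ef},\\
B_{ef}'&=\delta\big(L_{ef}(Y)+\ii L_{ef}(X)\big)B_{ef}.
\end{aligned}
\end{equation}
Here $L_{ef}(Z)B=-\scp(Z_e+2Z_f)B+\vec Z_fB-B\vec Z_e$. For real $Z=(Z_e)$, this operator on $\HH$ is a scalar plus a skew-symmetric operator, and its norm is at most $|Z_e|+2|Z_f|\le3|Z|$. Define
\[
U=|X|^2+\sum_{e,f}\re b_{ef},\quad k=\frac{|Y|}{\sqrt U},\quad\chi=\frac{|X|^2}U,\quad
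\lambda=\int_0^y\sqrt U,\quad I=\int_0^y|X| .
\]
Then $\re F=U(1-k^2)$ and $k(0)=0$. Let $k_*(\lambda)$ be the solution of
\[
\frac{dk_*}{d\lambda}=1+\frac\delta2k_*^2,\qquad k_*(0)=0 .
\]
It is convex and reaches $1$ at some $\lambda_*<1$. Let $[0,y_1)$ be the maximal interval on which the solution continues with all $\rho_e\neq0$ and
\begin{equation}\label{eq:boot}
U>0,\qquad k<1,\qquad I<1,\qquad\int_0^y|Y|<\tfrac12,\qquad\lambda<\lambda_* .
\end{equation}
Steps 1--3 take place on this interval.

\medskip\noindent\emph{Step 1: the gravitational terms.}
Put $\Theta=3\delta I\le0.3\,I$, and drop the indices $e,f$. By \eqref{eq:XY} and \eqref{eq:boot},
\[
|\arg b|\le\Theta,\qquad b(0)\le\exp(0.15)\,|b| .
\]
In particular $\re b>0$, so $\chi\le1$ and $I\le\lambda$.

Let $\mathcal M'=\delta L(Y)\mathcal M$ with $\mathcal M(0)=\mathrm{Id}$. Then $\mathcal M$ is $|b|/b(0)$ times a real orthogonal operator, and $\|\mathcal M-\mathrm{Id}\|\le\exp(0.15)-1$. The function $W=\mathcal M^{-1}B$ solves $W'=\ii\delta\mathcal M^{-1}L(X)\mathcal MW$. The $n$th term of its Picard series is $\ii^n$ times an element of $\HH$ of norm at most $b(0)\Theta^n/n!$. Separating even and odd terms, we find
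\begin{gather*}
|\re B|\le|b|\cosh\Theta,\qquad|\im B|\le|b|\sinh\Theta,\\
|\re B-B(0)|\le\varepsilon\,b(0),\qquad\varepsilon:=\exp(0.15)\cosh(0.3)-1<1 .
\end{gather*}
Since $\cosh(0.3)/\cos(0.3)<1.1$ and $\sinh(0.3)/\cos(0.3)<0.32$, it follows that
\begin{equation}\label{eq:B}
|\re B|\le1.1\re b,\qquad \max(|\im B|,|\im b|)\le0.32\,I\re b .
\end{equation}

Fix a pair $o$, and let $\Sigma_1,\Sigma_2$ be the two sums on the right of Lemma~\ref{le:tidal} for this pair at $y=0$. Then
\[
|\re(S_o-B_{oo})|\le\min(\Sigma_1,\Sigma_2)+\varepsilon\Sigma_1\le\tfrac{1+\varepsilon}2(\Sigma_1+\Sigma_2).
\]
As $\exp(0.3)\cosh(0.3)/(2\cos(0.3))<0.74$, this gives
\begin{equation}\label{eq:tidal}
|\re(S_o-B_{oo})|\le0.74\sum_{(e,f)\ne(o,o)}\re b_{ef}.
\end{equation}

\medskip\noindent\emph{Step 2: we have $I\le1.72\sqrt\chi$.}
From \eqref{eq:XY} and \eqref{eq:B},
\begin{equation}\label{eq:Xp}
|X'|\le2\delta|X||Y|+0.32\,I(1-\chi)U
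\end{equation}
and
\begin{equation}\label{eq:U}
\frac{d\log U}{d\lambda}=-\frac{\delta}{U^{3/2}}\Big(4\sum_e|X_e|^2\scp Y_e+\sum_{e,f}\scp(Y_e+2Y_f)\re b_{ef}\Big)+R,
\end{equation}
where
\[
U^{3/2}R=2\sum_e\ip{X_e}{\im S_e}+\delta\sum_{e,f}\scp(X_e+2X_f)\im b_{ef}.
\]
The first term on the right of \eqref{eq:U} has modulus at most $4\delta k\le0.4$, and
\[
|R|\le0.32\,(2+3\delta)\,I\sqrt\chi\,(1-\chi)\le0.736\,I\sqrt\chi\,(1-\chi).
\]

If $X(0)=0$, then $X\equiv0$ by \eqref{eq:Xp} and Gronwall's lemma, and the claim holds. Otherwise put $J=I/\sqrt\chi$. As long as $\chi>0$, \eqref{eq:Xp} and \eqref{eq:U} give
\[
-\frac{d\log\sqrt\chi}{d\lambda}\le0.4+(1-\chi)(0.32+0.368\chi)J\le0.4+0.33J .
\]
Since $dI/d\lambda=\sqrt\chi$, we get $dJ/d\lambda\le1+0.4J+0.33J^2$. This is at most $1+J$ while $J\le1.8$. Therefore $J\le\exp(\lambda)-1<1.72$. As $I$ is increasing, this bound also prevents $\chi$ from vanishing. The claim follows, and with it $|R|\le1.27\chi$.

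\medskip\noindent\emph{Step 3: we have $k\le k_*(\lambda)$.}
Consider a point where $k>0$, and put
\[
Z=\frac Y{|Y|},\qquad h=\delta k^2\le0.1,\qquad\nu_{ef}=\frac{\re b_{ef}}U,\qquad
\Gamma=-\sum_e|Z_e|^2\scp Z_e\le1 .
\]
We have $dk/d\lambda=|Y|'/U-\frac k2\,d\log U/d\lambda$. The terms that are quadratic in $X$, together with $R$, contribute at most $(\delta+2\delta+0.635)\chi$. Hence
\begin{equation}\label{eq:k}
\frac{dk}{d\lambda}\le0.935\chi+h\Gamma+\frac1U\sum_e\ip{Z_e}{\re S_e}
+h\sum_{e,f}\nu_{ef}\scp\big(\tfrac12Z_e+Z_f\big).
\end{equation}

Let $z_1\ge z_2$ be the two largest of the numbers $|Z_e|$, with $z_2=0$ if $N=2$, and let $z_1=|Z_o|$. Put $\nu=\sum_{(e,f)\ne(o,o)}\nu_{ef}$, so that $\chi+\nu+\nu_{oo}=1$. By \eqref{eq:B}, \eqref{eq:tidal} and $z_1^2+z_2^2\le1$,
\[
\frac1U\sum_e\ip{Z_e}{\re S_e}\le\nu_{oo}\scp Z_o+\big(0.74(z_1-z_2)+1.1z_2\big)\nu\le\nu_{oo}\scp Z_o+0.823\,\nu .
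\]
For $(e,f)\ne(o,o)$ we also have $\scp(\frac12Z_e+Z_f)\le z_1+\frac12z_2\le1.12$. We distribute the term $h\Gamma$ according to the weights $\chi,\nu,\nu_{oo}$. Then \eqref{eq:k} gives
\[
\frac{dk}{d\lambda}\le(0.935+h)\,\chi+(0.823+2.12h)\,\nu+\big[(1+\tfrac32h)\scp Z_o+h\Gamma\big]\nu_{oo}.
\]
The first two coefficients are at most $1+h/2$, because $h\le0.1$. For the third, we use $\Gamma\le-z_1^2\scp Z_o+z_1(1-z_1^2)$ and then $\scp Z_o\le z_1$. This bounds it by
\[
z_1+h\big(\tfrac52z_1-2z_1^3\big)=1+\tfrac h2-(1-z_1)\big[1-h\big(2z_1^2+2z_1-\tfrac12\big)\big]\le1+\tfrac h2 .
\]
Thus $dk/d\lambda\le1+\delta k^2/2$ wherever $k>0$, and $k\le k_*(\lambda)$ follows.

\medskip\noindent\emph{Step 4: the height reached in fictitious time.}
Suppose that $\lambda$ stays away from $\lambda_*$ as $y\uparrow y_1$. The right-hand side of \eqref{eq:U} is bounded, so $U^{\pm1}$ is bounded. Then $y_1$ is finite, the $P_e$ are bounded, and the solution continues to $y_1$ by Lemma~\ref{le:cont}. All the inequalities \eqref{eq:boot} remain strict there, since
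\[
k\le k_*(\lambda)<1,\qquad I\le\lambda<1,\qquad\int_0^y|Y|=\int k\,d\lambda\le\lambda_*/2 .
\]
This contradicts the maximality of $y_1$. Hence $\lambda\to\lambda_*$.

On the whole segment $\re F>0$, and $\re\sqrt F\ge\sqrt{\re F}$. So $\im\theta$ increases strictly along it, and by \eqref{eq:intstar} its limit is
\[
\sqrt\delta\int_0^{y_1}\re\sqrt F\,dy\ \ge\ \sqrt\delta\int_0^{\lambda_*}\sqrt{1-k_*^2}\,d\lambda
=\sqrt\delta\int_0^1\frac{\sqrt{1-k^2}}{1+\delta k^2/2}\,dk=\beta_*(\kappa).
\]

\medskip\noindent\emph{Step 5: inversion of $\theta$.}
Let $t_0$ vary in $(t_a,t_b)$. Let $D$ be the set of points of the above segments, and of their mirror images, at which $|\im\theta|<\beta_*(\kappa)$. By Step 4 and continuous dependence, $D$ is open, and the solution and $\theta$ are holomorphic on $D$.

For $|c|<\beta_*(\kappa)$, the level set $\{\im\theta=c\}$ meets each vertical line over $(t_a,t_b)$ exactly once, and transversally. It is therefore a smooth graph $t_0\mapsto t_c(t_0)$. The derivative of $\theta(t_c(t_0))$ is real and non-zero, so $\theta$ is injective on this graph. Since $|\arg\sqrt F|<\pi/4$, integration along the vertical segment gives
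\[
|\re\theta(t_c(t_0))-\theta(t_0)|\le|c| .
\]
By Lemma~\ref{le:cont}(ii), $\theta$ maps the graph onto the whole line $\im\tau=c$. Thus $\theta$ is a biholomorphism from $D$ onto $\{|\im\tau|<\beta_*(\kappa)\}$, and $(q,v)\circ\theta^{-1}$ is the required extension.
\end{proof}

\section{Examples}\label{s:ex}

Both upper bounds rest on one observation. Suppose that a solution is holomorphic near the segment $[0,\ii y_0]$, that $F(\ii y)>0$ for $0\le y<y_0$, and that $F(\ii y_0)=0$ and $g(q(\ii y_0))\ne0$. Then $\theta$ maps this segment into the imaginary axis, and $d\hat v/d\tau=F^{-1/2}g$ is unbounded near its end. Consequently
\begin{equation}\label{eq:obs}
\beta(\kappa,m)\le\int_0^{y_0}\sqrt{F(\ii y)}\,dy .
\end{equation}

\subsection{Free fall}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
Number the bodies and choose the units so that $G(m_1+m_2)=1$. Release all bodies from rest, with $\|q_1-q_2\|=1$ and all other mutual distances at least $L$. The positions are even functions of $t$. On $t=\ii y$ they are therefore real and the velocities are imaginary, so $F(\ii y)$ is real.

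Let $L\to\infty$. On compact $y$-intervals, the distance between the first two bodies converges, with its derivatives, to the solution of $\rho''=\rho^{-2}$, $\rho(0)=1$, $\rho'(0)=0$. This solution satisfies $\rho'^2=2(1-1/\rho)$. All terms of $F$ that involve another body tend to zero. Hence $F(\ii y)$ converges locally uniformly to
\[
F_\infty=-\kappa\frac{\rho'^2}{\rho^2}+\frac1{\rho^3}=\frac{1-2\kappa(\rho-1)}{\rho^3}.
\]
For $y>0$, this function has a single zero, at which it changes sign. So \eqref{eq:obs} applies for large $L$, with $y_0$ the first positive zero of $F(\ii y)$. The integral converges to that of $\sqrt{F_\infty}$. With the substitution $\rho=1+k^2/(2\kappa)$ and \eqref{eq:intstar}, the limit is
\[
\int_1^{1+1/(2\kappa)}\frac{\sqrt{1-2\kappa(\rho-1)}}{\rho\sqrt{2(\rho-1)}}\,d\rho
=\sqrt\kappa\int_0^1\frac{\sqrt{1-k^2}}{\kappa+k^2/2}\,dk=\beta_*(\kappa).\qedhere
\]
\end{proof}

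\subsection{Two distant binaries}

\begin{proof}[Proof of Proposition~\ref{pr:two}]
Give bodies $1,2$ the initial data of the collinear parabolic Kepler motion in which their distance is proportional to $(1+t)^{2/3}$. Place their centre of mass at rest at distance $L$ from the origin. Set $q_{i+2}(0)=-q_i(0)$ and $v_{i+2}(0)=v_i(0)$ for $i=1,2$. Then $q_{i+2}(t)=-q_i(-t)$, so $F$ is even in $t$ and real on the imaginary axis. As $L\to\infty$, $F(\ii y)$ converges locally uniformly to
\[
\frac{4\kappa+2}9\Big(\frac1{(1+\ii y)^2}+\frac1{(1-\ii y)^2}\Big)=\frac{4(2\kappa+1)}9\,\frac{1-y^2}{(1+y^2)^2}.
\]
As before, \eqref{eq:obs} and \eqref{eq:int} give
\[
\beta(\kappa,m)\le\frac23\sqrt{2\kappa+1}\int_0^1\frac{\sqrt{1-y^2}}{1+y^2}\,dy=\frac\pi3(\sqrt2-1)\sqrt{2\kappa+1}.
\]
This is smaller than $\beta_*(\kappa)$ exactly when $\sqrt{\kappa/(\kappa+\frac12)}<(1+\sqrt2)/3$, which holds for $\kappa\le0.9$.
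\end{proof}

\section{Concluding remarks}\label{s:concl}

For the time-renormalization function of \cite{ACMM}, the optimal half-width of the uniform strip lies between $0.59$ and $0.7061$ for every $N$ and all masses, and it equals $\pi(\sqrt{3/2}-1)$ for $N=2$. For weights $\kappa\ge10$, it equals $\beta_*(\kappa)$ for every $N$ and all masses.

We conjecture that $\beta(\kappa,m)=\beta_*(\kappa)$ for all $\kappa\ge1$. We have not proved this for $N\ge3$ and $1\le\kappa<10$. At $\kappa=1$, the two distant binaries have a singularity at a height that tends to $0.751\ldots$, only about $6\%$ above that of the free fall. A proof of the conjecture will therefore have to be nearly exact on two quite different motions.

\end{document}
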